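\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\KT}{K_{\mathrm{tree}}}

\title[The BPBp-nu beyond compact operators]{On the Bishop--Phelps--Bollob\'as property for numerical radius in $C_0(L)$ beyond compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Garc\'{\i}a, Maestre, Mart\'{\i}n and Rold\'an proved that every space $C_0(L)$ has the Bishop--Phelps--Bollob\'as property for numerical radius (BPBp-nu) for compact operators. We extend their theorem, for real and complex scalars, to weakly compact operators with separable range, with a modulus of the optimal order $\eps^3$. We also show that neither of these two hypotheses on the operator can be dropped. In particular, some $C(K)$ spaces fail the BPBp-nu, which answers a question of Avil\'es, Guirao and Rodr\'{\i}guez; the space of almost periodic functions on the line is an example. On the positive side, the property holds for all operators if $L$ is locally metrizable or extremally disconnected, and for compact operators on every isometric predual of an $L_1$ space.
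\end{abstract}

\maketitle

\section{Introduction, notation, and previous results}\label{sec:intro}

We begin with the terminology needed to state the results. Banach spaces are non-zero, and real or complex unless the field is specified. The dual, the closed unit ball and the unit sphere of $X$ are written $X^*$, $B_X$ and $S_X$. The bounded operators on $X$ form the space $\mathcal L(X)$, and the compact ones the subspace $\mathcal K(X)$. All topological spaces are Hausdorff. For a locally compact space $L$, we identify $C_0(L)^*$ with the space $M(L)$ of scalar Radon measures on $L$. We write $\delta_s$ for the Dirac measure at $s$, $h\mu$ for the measure with density $h$ with respect to $\mu$, and $\one_A$ for the indicator function of a set $A$.

Put $\Pi(X)=\{(x,x^*)\in S_X\times S_{X^*}\colon x^*(x)=1\}$. The \emph{numerical radius} of $T\in\mathcal L(X)$ is
$$
\nu(T)=\sup\bigl\{|x^*(Tx)|\colon (x,x^*)\in\Pi(X)\bigr\}.
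$$
A space $X$ is an \emph{$L_1$-predual} if $X^*$ is isometric to some $L_1(\lambda)$; the spaces $C_0(L)$ are examples. Every operator $T$ on an $L_1$-predual satisfies $\nu(T)=\|T\|$ (see \cite{KMP}), and we use this without further mention.

The Bishop--Phelps--Bollob\'as theorem, in the form given in \cite[Corollary 2.4]{CKMMR}, reads as follows. If $0<\eps<2$, $x\in B_X$, $x^*\in B_{X^*}$ and $\re x^*(x)>1-\eps^2/2$, then some $(y,y^*)\in\Pi(X)$ satisfies $\|y-x\|<\eps$ and $\|y^*-x^*\|<\eps$. Its analogue for the norm of operators, known as the BPBp, was introduced in \cite{AAGM}. The analogue for the numerical radius is due to Guirao and Kozhushkina \cite{GK}, and we state it relative to a class of operators.

\begin{definition}\label{def:main}
Let $\mathcal A\subset\mathcal L(X)$ and $\eta\colon(0,1)\longrightarrow(0,1)$. We say that $X$ has the \emph{BPBp-nu for $\mathcal A$ with the function $\eta$} if the following holds for each $\eps\in(0,1)$. Given $T\in\mathcal A$ with $\nu(T)=1$ and $(x,x^*)\in\Pi(X)$ with $|x^*(Tx)|>1-\eta(\eps)$, one can find $S\in\mathcal A$ and $(y,y^*)\in\Pi(X)$ with
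$$
\nu(S)=|y^*(Sy)|=1,\qquad \max\bigl\{\|S-T\|,\ \|y-x\|,\ \|y^*-x^*\|\bigr\}<\eps .
$$
We omit $\eta$ when only its existence matters, and we omit $\mathcal A$ when $\mathcal A=\mathcal L(X)$.
\end{definition}

For spaces of continuous functions, the problem for the norm is settled. All pairs $(C(K_1),C(K_2))$ have the BPBp: the real case is in \cite{ABC}, which builds on \cite{JW}, and the complex case was obtained recently in \cite{DR}, which builds on \cite{GMR}. If $K_2$ is extremally disconnected, the domain can be any Banach space \cite{ADLM}. For the numerical radius the functional has to be approximated as well, and less is known. The results closest to ours are these.
\begin{enumerate}
\item The real and the complex space $c_0$ have the BPBp-nu \cite{GK}.
\item Avil\'es, Guirao and Rodr\'{\i}guez \cite{AGR} proved that the real space $C(K)$ has the BPBp-nu, with a function of order $\eps^4$, if $K$ admits what they call local compensation. Every metrizable compact space does. They also found compact spaces which do not satisfy this sufficient condition.
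\item Garc\'{\i}a, Maestre, Mart\'{\i}n and Rold\'an proved that every real or complex $C_0(L)$ has the BPBp-nu for compact operators \cite[Theorem 1.6]{GMMR}, and that so does every isometric predual of $\ell_1$ \cite[Corollary 2.6]{GMMR}.
\item Kim, Lee, Mart\'{\i}n and Rold\'an \cite{KLMR} proved that the real space $\ell_\infty$ has the BPBp-nu.
\end{enumerate}
Whether every $C(K)$ has the BPBp-nu was asked in \cite[Section 4.3]{AGR}. The question is repeated in \cite[Question 9]{DGMR} and is recorded as open in \cite{KLMR}.

Our main result extends the theorem on $C_0(L)$ in (3) to a larger class of operators and gives the best possible order for $\eta$.

\begin{theorem}\label{thm:main}
Let $L$ be a locally compact space. The real or complex space $C_0(L)$ has the BPBp-nu, with the function $\eta(\eps)=\eps^3/48$, for each of the following classes:
\begin{enumerate}[(a)]
\item the compact operators;
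\item the weakly compact operators with separable range;
\item all operators, provided that $L$ is locally metrizable or extremally disconnected.
\end{enumerate}
If $L$ has at least three points, then any function $\eta$ which is valid for one of these classes satisfies $\eta(\eps)\leq\eps^3$.
\end{theorem}

Even in case (a) the estimate improves on that of \cite{GMMR}. Indeed, the proof of \cite[Lemma 2.1]{GMMR} squares the function available for the spaces $\ell_\infty^n$, so it gives at best the order $\eps^6$.

If $\lambda$ is $\sigma$-finite, then $L_\infty(\lambda)$ is a $C(K)$ space with $K$ extremally disconnected. If $L$ satisfies the countable chain condition, then weakly compact subsets of $C_0(L)$ are separable, by a theorem of Rosenthal \cite{Ro} applied to the one-point compactification. Hence we obtain the following.

\begin{cor}
The real or complex spaces $C(K)$ with $K$ compact and metrizable, and $L_\infty(\lambda)$ with $\lambda$ $\sigma$-finite, have the BPBp-nu. If $L$ satisfies the countable chain condition, then $C_0(L)$ has the BPBp-nu for weakly compact operators.
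\end{cor}

For compact operators the class of spaces can be enlarged too. The next statement contains both results in (3).

\begin{theorem}\label{thm:predual}
Every real or complex $L_1$-predual has the BPBp-nu for compact operators, with the function $\eta(\eps)=\eps^3/48$.
\end{theorem}

Finally, we show that both hypotheses in Theorem~\ref{thm:main}(b) are needed. This answers the question from \cite{AGR} in the negative. We denote by $\KT$ the one-point compactification of the Cantor tree, a separable scattered compact space whose definition is recalled in Section~\ref{sec:counter}.

\begin{theorem}\label{thm:counter}
The following statements hold for real and for complex scalars.
\begin{enumerate}[(a)]
\item If a locally compact space $L$ contains a homeomorphic copy of $\KT$, then $C_0(L)$ fails the BPBp-nu. The failure is witnessed by operators $T$ which factor through $c_0$, and so have separable range.
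\item There is a compact space $K$ such that $C(K)$ fails the BPBp-nu, and the failure is witnessed by operators $T$ which factor through a Hilbert space, and so are weakly compact.
\end{enumerate}
In both cases the condition in Definition~\ref{def:main} fails for every $\eps\in(0,1)$, even if $S$ may be any bounded operator with $\nu(S)=|y^*(Sy)|$.
\end{theorem}

Thus these spaces also fail the weak BPBp-nu of \cite{KLM}, in which $\nu(S)=1$ is not required. Part (a) applies to some familiar spaces.

\begin{cor}\label{cor:examples}
If $\Gamma$ has at least the cardinality of the continuum, then $C(\{0,1\}^\Gamma)$ and $C([0,1]^\Gamma)$ fail the BPBp-nu. So does the space $AP(\mathbb R)$ of Bohr almost periodic functions with the supremum norm.
\end{cor}

The proof of Theorem~\ref{thm:main} treats an operator as a continuous family of measures and does not approximate it by operators of finite rank. It has two ingredients. In Section~\ref{sec:first} we replace a continuous family of almost positive real measures by a nearby family of probabilities with the same kind of continuity; the main tool there is the compensation theorem of \cite{AGR}. In Section~\ref{sec:second} we reduce the real and the complex problem to that situation and finish the proof. Section~\ref{sec:predual} deals with $L_1$-preduals, and Section~\ref{sec:counter} contains the counterexamples.

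\section[First ingredient]{First ingredient: continuous families of probabilities}\label{sec:first}

Let $F$ be a compact space. The formula $(Vx)(s)=\tau_s(x)$ matches the operators $V\colon X\longrightarrow C(F)$ with the weak$^*$ continuous maps $\tau\colon F\longrightarrow X^*$, and $\|V\|=\sup_s\|\tau_s\|$. We call $\tau$ the \emph{kernel} of $V$. The operator is compact exactly when its kernel is norm continuous, and it is weakly compact exactly when its kernel is weakly continuous \cite[Theorem VI.7.1]{DS}. We need a standard complement to these facts.

\begin{lemma}\label{lem:kernel}
A weakly compact operator $V\colon X\longrightarrow C(F)$ has separable range if and only if the image $\tau(F)$ of its kernel is norm separable.
\end{lemma}

\begin{proof}
Give $\tau(F)$ the weak topology, in which it is compact. If $(Vx_n)$ is dense in $V(X)$, then the vectors $x_n$ separate the points of $\tau(F)$. So $\tau(F)$ is metrizable and weakly separable, and it is norm separable by Mazur's theorem. Conversely, a norm separable weakly compact set is weakly metrizable. In that case $V$ factors through the separable space $C(\tau(F))$.
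\end{proof}

For a compact space $H$, let $M_{\mathbb R}(H)$ be the space of real measures in $M(H)$ and let $P(H)$ be the set of probabilities. We use the following result of Avil\'es, Guirao and Rodr\'{\i}guez.

\begin{theorem}[{\cite[Theorem 3.2]{AGR}}]\label{thm:AGR}
If $H$ is compact and metrizable, there is a weak$^*$-to-weak$^*$ continuous map $\xi\colon M_{\mathbb R}(H)\longrightarrow M_{\mathbb R}(H)$ such that $0\leq\xi(\sigma)\leq\sigma^+$ and $\xi(\sigma)(H)=\sigma(H)$ whenever $\sigma(H)>0$.
\end{theorem}

\begin{lemma}\label{lem:prob}
Let $H$ and $F$ be non-empty compact spaces and let $0<c<1$. Let $\sigma\colon F\longrightarrow M_{\mathbb R}(H)$ be weak$^*$ continuous, with $\|\sigma_s\|\leq1$ and $\sigma_s(H)\geq1-c$ for all $s\in F$. Assume one of the following:
\begin{enumerate}[(i)]
\item $\sigma$ is norm continuous;
\item $\sigma$ is weakly continuous and has norm separable image;
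\item $H$ is metrizable;
\item $F$ is extremally disconnected.
\end{enumerate}
Then there is a weak$^*$ continuous map $\tau\colon F\longrightarrow P(H)$ with $\|\tau_s-\sigma_s\|\leq2c$ for all $s\in F$. In cases \textup{(i)} and \textup{(ii)}, $\tau$ has the property assumed of $\sigma$.
\end{lemma}

\begin{proof}
Suppose that a measure $\rho_s$ satisfies
\begin{equation}\label{eq:rho}
0\leq\rho_s\leq\sigma_s^+,\qquad \rho_s(H)\geq1-c.
\end{equation}
Then $\|\sigma_s-\rho_s\|=\|\sigma_s\|-\rho_s(H)\leq c$, and therefore
\begin{equation}\label{eq:normalize}
\Bigl\|\frac{\rho_s}{\rho_s(H)}-\sigma_s\Bigr\|\leq\bigl(1-\rho_s(H)\bigr)+c\leq2c .
\end{equation}
So in the first three cases it is enough to find a family $(\rho_s)$ which satisfies \eqref{eq:rho} and has the properties required of $\tau$, apart from normalization. In case (i) take $\rho_s=\sigma_s^+$. In case (iii) take $\rho_s=\xi(\sigma_s)$, with $\xi$ from Theorem~\ref{thm:AGR}.

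Consider case (ii). As $\sigma(F)$ is separable, there is $\lambda\in P(H)$ with $\sigma(F)\subset L_1(\lambda)$; here the $L_1$ spaces are real, and measures are identified with their densities. Choose a sequence $(h_n)$ of real continuous functions on $H$ whose closure in $L_1(\lambda)$ contains $\sigma(F)$. Let $\pi=(h_n)\colon H\longrightarrow\mathbb R^{\mathbb N}$. Then $H'=\pi(H)$ is compact and metrizable, and we let $\lambda'\in P(H')$ be the image of $\lambda$. The map
$$
J\colon L_1(\lambda')\longrightarrow L_1(\lambda),\qquad Ju=u\circ\pi,
$$
is an isometric lattice embedding which preserves integrals. Its range is closed and contains every $h_n$, so it contains $\sigma(F)$. Hence $\sigma'_s=J^{-1}\sigma_s$ defines a weakly continuous map from $F$ into $L_1(\lambda')\subset M_{\mathbb R}(H')$.

Apply Theorem~\ref{thm:AGR} to $H'$ and put $\rho'_s=\xi(\sigma'_s)$. This family is weak$^*$ continuous in $M_{\mathbb R}(H')$, and $0\leq\rho'_s\leq(\sigma'_s)^+$; in particular, $\rho'_s\in L_1(\lambda')$. By the Dunford--Pettis theorem the family $(\sigma'_s)$ is uniformly integrable. By domination so is $(\rho'_s)$, which therefore lies in a weakly compact subset of $L_1(\lambda')$. On that subset the weak topology agrees with the weak$^*$ topology, because the latter is coarser and Hausdorff. Thus $\rho'$ is weakly continuous. The family $\rho_s=J\rho'_s$ is then weakly continuous, takes values in the separable space $J(L_1(\lambda'))$, and satisfies \eqref{eq:rho}.

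In case (iv), give $P(H)$ the weak$^*$ topology and let
$$
Z=\bigl\{(s,\rho)\in F\times P(H)\colon\|\rho-\sigma_s\|\leq2c\bigr\}.
$$
The norm is weak$^*$ lower semicontinuous, so $Z$ is compact. By \eqref{eq:normalize} with $\rho_s=\sigma_s^+$, the first projection maps $Z$ onto $F$. Gleason's theorem \cite{Gl} says that a continuous surjection from a compact space onto an extremally disconnected compact space has a continuous right inverse. The second coordinate of such an inverse is the required map $\tau$.
\end{proof}

\section[Second ingredient]{Second ingredient: reduction to almost positive real measures}\label{sec:second}

The next lemma removes the phases from an operator on a set where it almost preserves a given function. Estimate (2) involves $b$ rather than $b/a$, and this is why the complex case has the same modulus as the real one. For real scalars, conjugation is the identity and imaginary parts are zero.

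\begin{lemma}\label{lem:phase}
Let $T\in\mathcal L(C_0(L))$ with $\|T\|\leq1$, let $f\in S_{C_0(L)}$, and let $0<b<a<1$. Let $F\subset L$ be a non-empty closed set on which $\re(\overline f\,Tf)\geq1-b$. Put
$$
H=\{|f|\geq1-a\},\qquad g=\frac{f}{\max\{|f|,1-a\}},\qquad \chi=\Bigl(1-\frac{1-|f|}{a}\Bigr)^+ .
$$
Then $H$ is compact, $F\subset H$, $g\in S_{C_0(L)}$, $|g|=1$ on $H$, and $\|g-f\|\leq a$. Moreover,
$$
Uh=\bigl(\overline g\,T(\chi gh)\bigr)\big|_F,
$$
where $\chi gh$ is extended by zero, defines an operator $U\colon C(H)\longrightarrow C(F)$. Its kernel $\beta$ satisfies, for all $s\in F$:
\begin{enumerate}[(1)]
\item $\|\beta_s\|\leq1$ and $\re\beta_s(H)\geq1-b/a$;
\item $\|\im\beta_s\|\leq\sqrt{2b}$;
\item $\|g(s)\,\overline g\,\beta_s-T^*\delta_s\|\leq b/a$, where $\beta_s$ is regarded as a measure on $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $F$ we have $|f|\geq1-b$ and $|Tf|\geq1-b$, so $F\subset H$. The other assertions on $H$ and $g$ follow directly from the definitions. The function $\chi$ vanishes on the boundary of $H$, so $\chi gh\in C_0(L)$ for $h\in C(H)$, and $U$ is well defined. We also have
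\begin{equation}\label{eq:chi}
0\leq1-\chi\leq\frac{1-|f|}{a},\qquad 0\leq|f|-\chi\leq\Bigl(\frac1a-1\Bigr)(1-|f|).
\end{equation}

Fix $s\in F$ and put $\kappa=T^*\delta_s$. Then $\beta_s=\overline{g(s)}\,\chi g\,\kappa$, so $\|\beta_s\|\leq1$. Since $\|\kappa\|\leq1$,
\begin{equation}\label{eq:kappa}
\int_L(1-|f|)\dd|\kappa|\leq1-|Tf(s)|\leq b .
\end{equation}
As $g(s)\,\overline g\,\beta_s=\chi\kappa$, statement (3) follows from \eqref{eq:chi} and \eqref{eq:kappa}.

Next we compare $\beta_s$ with $\alpha=\overline{g(s)}\,f\kappa$. We have $\|\alpha\|\leq1$ and
$$
\re\alpha(L)=\frac{\re\bigl(\overline{f(s)}\,Tf(s)\bigr)}{|f(s)|}\geq1-b .
$$
Furthermore $\beta_s=w\alpha$, where $w=\chi/|f|$ on $H$ and $w=0$ elsewhere, so that $0\leq w\leq1$. By \eqref{eq:chi} and \eqref{eq:kappa},
$$
\|\alpha-\beta_s\|=\int_L(|f|-\chi)\dd|\kappa|\leq\frac ba-b,
$$
and this gives (1). Finally, write $\alpha=u|\alpha|$ with $|u|=1$. Since $(\im u)^2\leq2(1-\re u)$, the Cauchy--Schwarz inequality yields
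$$
\|\im\beta_s\|\leq\int_L|\im u|\dd|\alpha|\leq\bigl(2(\|\alpha\|-\re\alpha(L))\bigr)^{1/2}\leq\sqrt{2b},
$$
which is (2).
\end{proof}

The upper bound for $\eta$ and the counterexamples rely on an elementary observation.

\begin{remark}\label{rem:atom}
Let $\mu\in B_{M(L)}$ and $h\in C_0(L)$ satisfy $\|h\|\leq r=|\mu(h)|$. Then $\int(r-|h|)\dd|\mu|=0$. Hence $|h(p)|=r$ whenever $\mu(\{p\})\neq0$.
\end{remark}

We can now combine the two ingredients. The corrected measures are joined to the original ones by a cut-off function, as in the proof of \cite[Theorem 2.2]{AGR}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\eps\in(0,1)$ and put
$$
a=\frac\eps2,\qquad b=\frac{\eps^2}{12},\qquad \eta=\frac{\eps^3}{48}.
$$
Let $T$ belong to one of the three classes, and let $(f,\mu)\in\Pi(C_0(L))$ satisfy $|\mu(Tf)|>1-\eta$. For later use we assume only that $\|T\|\leq1$. We may suppose that $\mu(Tf)$ is positive, by multiplying $T$ by a scalar of modulus one and undoing this at the end. Since $\mu(f)=1$, we have $|f|=1$ $|\mu|$-almost everywhere and $\mu=\overline f\,|\mu|$.

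\smallskip
\noindent\emph{Step 1: the new pair.} The continuous function $\Delta=1-\re(\overline f\,Tf)$ is non-negative, and $\int\Delta\dd|\mu|=1-\mu(Tf)<\eta$. Let
$$
F_0=\{\Delta\leq b/2\},\qquad O=\{\Delta<b\},\qquad F=\overline O .
$$
By Markov's inequality, $|\mu|(L\setminus F_0)<2\eta/b=\eps/2$. So $F_0$ is not empty, and the norm-one measure $\mu'=\one_{F_0}\mu/|\mu|(F_0)$ satisfies
$$
\|\mu'-\mu\|=2|\mu|(L\setminus F_0)<\eps,\qquad \mu'(f)=1 .
$$
Take $H$, $g$, $U$ and $\beta$ from Lemma~\ref{lem:phase}. Then $\|g-f\|<\eps$. As $g=f$ on $\{|f|=1\}$, we have $(g,\mu')\in\Pi(C_0(L))$.

\smallskip
\noindent\emph{Step 2: the probabilities.} We apply Lemma~\ref{lem:prob} to $\sigma_s=\re\beta_s$ with $c=b/a$. The bounds it requires are given by Lemma~\ref{lem:phase}(1), and taking real parts is continuous for the norm, weak and weak$^*$ topologies. In case (a) the operator $U$ is compact, so (i) holds. In case (b) it is weakly compact with separable range, so (ii) holds by Lemma~\ref{lem:kernel}. If $L$ is locally metrizable, its compact subset $H$ is metrizable, and (iii) holds. If $L$ is extremally disconnected, then $F$ is open in $L$, and (iv) holds.

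We obtain $\tau\colon F\longrightarrow P(H)$ which, by Lemma~\ref{lem:phase}(2), satisfies
\begin{equation}\label{eq:tau}
\|\tau_s-\beta_s\|\leq\frac{2b}a+\sqrt{2b}\qquad(s\in F).
\end{equation}
Let $V\colon C(H)\longrightarrow C(F)$ be the operator with kernel $\tau$. Then $\|V\|=1$ and $V\one_H=\one_F$. In case (a) the operator $V$ is compact. In case (b) it is weakly compact, and it has separable range by Lemma~\ref{lem:kernel}.

\smallskip
\noindent\emph{Step 3: the new operator.} The function $\psi=\min\{1,(2-2\Delta/b)^+\}$ equals $1$ on $F_0$ and vanishes outside $O$. Define
$$
Sh=(1-\psi)\,Th+\psi\,g\,V\bigl((\overline gh)|_H\bigr)\qquad\bigl(h\in C_0(L)\bigr).
$$
The second term is extended by zero outside $F$; it belongs to $C_0(L)$ because $F$ is compact and $\psi$ vanishes on its boundary. The operator $S$ belongs to the class under consideration, and $\|S\|\leq1$. On $F_0$ we have $Sg=g$. Therefore $\mu'(Sg)=1$, and $\nu(S)=1$.

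If $s\notin F$, then $S^*\delta_s=T^*\delta_s$. If $s\in F$, then
$$
S^*\delta_s-T^*\delta_s=\psi(s)\bigl(g(s)\,\overline g\,\tau_s-T^*\delta_s\bigr).
$$
By \eqref{eq:tau} and Lemma~\ref{lem:phase}(3),
$$
\|S-T\|\leq\frac{3b}{a}+\sqrt{2b}=\Bigl(\frac12+\frac1{\sqrt6}\Bigr)\eps<\eps .
$$
This proves the first assertion of the theorem.

\smallskip
\noindent\emph{Step 4: optimality.} Take distinct points $p_1,p_2,p_3\in L$ and disjointly supported functions $\varphi_i\in C_0(L)$ with $0\leq\varphi_i\leq1=\varphi_i(p_i)$. Put
\begin{gather*}
f=\varphi_1+\varphi_2+(1-\eps)\varphi_3,\qquad \mu=(1-\eps)\delta_{p_1}+\eps\delta_{p_2},\\
Th=h(p_1)\varphi_1+\bigl((1-\eps)h(p_1)+\eps h(p_3)\bigr)\varphi_2 .
\end{gather*}
Then $T$ has rank two and norm one, $(f,\mu)\in\Pi(C_0(L))$, and $\mu(Tf)=1-\eps^3$. Suppose that a valid function satisfies $\eta(\eps)>\eps^3$, and let $S$ and $(g,\mu')$ be given by Definition~\ref{def:main}. From $\|\mu'-\mu\|<\eps$ we get $\mu'(\{p_2\})\neq0$, so $|Sg(p_2)|=1$ by Remark~\ref{rem:atom}. From $\|S-T\|<\eps$ we get $(S^*\delta_{p_2})(\{p_3\})\neq0$, so the same remark gives $|g(p_3)|=1$. This contradicts $\|g-f\|<\eps$.
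\end{proof}

\section{Compact operators on \texorpdfstring{$L_1$}{L1}-preduals}\label{sec:predual}

To prove Theorem~\ref{thm:predual} we compress the operator to a space $\ell_\infty^n$, an idea taken from \cite[Lemma 2.1]{GMMR}. That lemma needs norm-one projections. We use approximate ones, which local reflexivity provides in every $L_1$-predual, and we remove the resulting error by iteration.

The principle of local reflexivity \cite{JRZ} is used in the following form. Given a finite-dimensional subspace $Y\subset X^{**}$, a finite set $G\subset X^*$ and $\theta>0$, there is an operator $R\colon Y\longrightarrow X$ with $\|R\|\leq1+\theta$ which fixes the points of $Y\cap X$ and satisfies $v(Ry)=y(v)$ for $y\in Y$ and $v\in G$.

\begin{lemma}\label{lem:factor}
Let $X$ be an $L_1$-predual, let $E\subset X$ and $G\subset X^*$ be norm compact, and let $\theta>0$. There are $n\in\mathbb N$ and operators $Q\colon X\longrightarrow\ell_\infty^n$ and $J\colon\ell_\infty^n\longrightarrow X$ of norm at most one such that, with $P=JQ$,
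$$
\|QJ-\mathrm{Id}\|\leq\theta,\qquad \sup_{x\in E}\|Px-x\|\leq\theta,\qquad \sup_{v\in G}\|P^*v-v\|\leq\theta .
$$
\end{lemma}

\begin{proof}
Since $P$ is to be a contraction, we may replace $E$ and $G$ by finite nets. It then suffices to obtain the estimates with $C\theta$ in place of $\theta$, where $0<\theta<1$ and $C$ depends only on these finite sets. Every $L_1$ space is isometric to an $\ell_1$-sum of $L_1$ spaces of finite measures. So we may write $X^*=L_1(\lambda)$ and $X^{**}=L_\infty(\lambda)$, where $\lambda$ is a direct sum of finite measures.

Let $w=\sum_{v\in G}|v|$, and write each $v\in G$ as $h_vw$ with $|h_v|\leq1$. Partition the measure space into sets $A_1,\dots,A_n$ of positive measure, on each of which all the functions $x\in E\subset L_\infty(\lambda)$ and $h_v$ have essential oscillation at most $\theta$. Put $u_k=w\one_{A_k}/\int_{A_k}w\dd\lambda$ if the denominator is positive. Otherwise let $u_k$ be any probability density supported in $A_k$. Define contractions $Q\colon X\longrightarrow\ell_\infty^n$ and $J_0\colon\ell_\infty^n\longrightarrow X^{**}$ by
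$$
Qx=\bigl(u_k(x)\bigr)_{k=1}^n,\qquad J_0z=\sum_{k=1}^nz_k\one_{A_k}.
$$
By the choice of the partition, for $x\in E$ and $v\in G$ we have
$$
\|J_0Qx-x\|\leq\theta,\qquad \Bigl\|\sum_{k=1}^n\Bigl(\int_{A_k}v\dd\lambda\Bigr)u_k-v\Bigr\|\leq\theta\|w\| .
$$
Apply local reflexivity to the span of $E\cup\{\one_{A_1},\dots,\one_{A_n}\}$ and to the set $G\cup\{u_1,\dots,u_n\}$, and put $J_1=RJ_0$. Then $QJ_1=\mathrm{Id}$, and for $x\in E$ and $v\in G$,
$$
J_1Qx-x=R(J_0Qx-x),\qquad (J_1Q)^*v=\sum_{k=1}^n\Bigl(\int_{A_k}v\dd\lambda\Bigr)u_k .
$$
The contraction $J=J_1/(1+\theta)$ satisfies $\|J-J_1\|\leq\theta$, so it has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:predual}]
Let $\eta(\eps)=\eps^3/48$. We measure distances in $\mathcal M=B_{\mathcal K(X)}\times\Pi(X)$ by the maximum of the three norm distances. This makes $\mathcal M$ a complete metric space.

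\smallskip
\noindent\emph{Claim.} Let $\eps\in(0,1)$ and $\zeta>0$. If $(T,x,x^*)\in\mathcal M$ and $|x^*(Tx)|>1-\eta(\eps)$, then there is $(T_1,x_1,x_1^*)\in\mathcal M$ at distance at most $\eps+\zeta$ from $(T,x,x^*)$ such that $|x_1^*(T_1x_1)|>1-\zeta$.

\smallskip
To prove it, apply Lemma~\ref{lem:factor} to $E=\overline{T(B_X)}\cup\{x\}$ and $G=\overline{T^*(B_{X^*})}\cup\{x^*\}$. We write $o(1)$ for quantities which tend to $0$ with $\theta$, uniformly in $n$. Both $\|PT-T\|$ and $\|TP-T\|$ are at most $\theta$, so $\|PTP-T\|\leq2\theta$. We have $(J^*x^*)(Qx)=x^*(Px)=1+o(1)$. Hence the Bishop--Phelps--Bollob\'as theorem gives $(y,y^*)\in\Pi(\ell_\infty^n)$ at distance $o(1)$ from $(Qx,J^*x^*)$, and
$$
y^*(QTJy)=x^*(PTPx)+o(1)=x^*(Tx)+o(1).
$$
For small $\theta$ this number has modulus greater than $1-\eta(\eps)$. The proof of Theorem~\ref{thm:main}, which was written for contractions, gives a norm-one operator $S_0$ on $\ell_\infty^n$ and $(z,z^*)\in\Pi(\ell_\infty^n)$ with
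$$
|z^*(S_0z)|=1,\qquad \max\bigl\{\|S_0-QTJ\|,\ \|z-y\|,\ \|z^*-y^*\|\bigr\}<\eps .
$$
Put $T_1=JS_0Q\in B_{\mathcal K(X)}$. Each of $\|T_1-T\|$, $\|Jz-x\|$ and $\|Q^*z^*-x^*\|$ is at most $\eps+o(1)$. Since $\|QJ-\mathrm{Id}\|\leq\theta$,
$$
(Q^*z^*)(Jz)=1+o(1),\qquad |(Q^*z^*)(T_1Jz)|=|z^*(QJS_0QJz)|=1+o(1).
$$
A second use of the Bishop--Phelps--Bollob\'as theorem gives $(x_1,x_1^*)\in\Pi(X)$ at distance $o(1)$ from $(Jz,Q^*z^*)$. Taking $\theta$ small proves the claim.

\smallskip
Now let $T\in\mathcal K(X)$ with $\nu(T)=\|T\|=1$ and $(x,x^*)\in\Pi(X)$ satisfy $|x^*(Tx)|>1-\eta(\eps)$. This inequality remains true with some $\eps_0\in(0,\eps)$ in place of $\eps$. Choose positive numbers $\eps_1,\eps_2,\dots$ with $\eps_0+2\sum_{j\geq1}\eps_j<\eps$. Start from $(T_0,x_0,x_0^*)=(T,x,x^*)$ and apply the claim repeatedly, at step $j\geq0$ with the parameters $\eps_j$ and $\zeta=\eta(\eps_{j+1})\leq\eps_{j+1}$. We obtain triples $(T_j,x_j,x_j^*)\in\mathcal M$ with $|x_j^*(T_jx_j)|>1-\eta(\eps_j)$, and the distance from the $j$th triple to the next is at most $\eps_j+\eps_{j+1}$. They converge to some $(S,y,y^*)\in\mathcal M$ at distance less than $\eps$ from $(T,x,x^*)$. The limit satisfies $|y^*(Sy)|=1$, and so $\nu(S)=1$.
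\end{proof}

\section{The limits of the result: two counterexamples}\label{sec:counter}

In both examples the initial functional is a Dirac measure $\delta_p$. An approximating operator must then attain its norm at the same point $p$, and this restricts its behaviour near $p$. The lower semicontinuity of the variation used below is a standard tool in the subject; see \cite{JW,GMR}.

\begin{lemma}\label{lem:usc}
Let $S\in\mathcal L(C_0(L))$ and $p\in L$. Suppose that $\nu(S)=|\mu(Sg)|$ for some $(g,\mu)\in\Pi(C_0(L))$ with $\|\mu-\delta_p\|<1$. Then, for every closed set $C\subset L$, the function $s\longmapsto|S^*\delta_s|(C)$ is upper semicontinuous at $p$.
\end{lemma}

\begin{proof}
We have $\mu(\{p\})\neq0$ and $\nu(S)=\|S\|$. By Remark~\ref{rem:atom}, $|Sg(p)|=\|S\|$, and so $\|S^*\delta_p\|=\|S\|$. Therefore
$$
|S^*\delta_s|(C)\leq\|S\|-|S^*\delta_s|(L\setminus C)\qquad(s\in L),
$$
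with equality at $s=p$. The number $|S^*\delta_s|(L\setminus C)$ is the supremum of $|Sh(s)|$ over all $h\in B_{C_0(L)}$ with compact support in $L\setminus C$. It is thus a lower semicontinuous function of $s$, and the lemma follows.
\end{proof}

\subsection{Operators which factor through \texorpdfstring{$c_0$}{c0}}

Let $D$ be the set of finite sequences of zeros and ones. We write $|t|$ for the length of $t\in D$, $tu$ for the concatenation of $t$ and $u$, and $x|_j$ for the initial segment of length $j$ of $x\in\{0,1\}^{\mathbb N}$. The \emph{Cantor tree} is the set $D\cup\{0,1\}^{\mathbb N}$ with the following topology. The points of $D$ are isolated, and the sets
$$
B_n(x)=\{x\}\cup\{x|_j\colon j\geq n\}\qquad(n\geq0)
$$
form a neighbourhood base at $x\in\{0,1\}^{\mathbb N}$. These sets are compact and open, so the Cantor tree is locally compact. Adding a point $\infty$ gives its one-point compactification $\KT$.

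Our use of the branches is modelled on the multiple gaps of Avil\'es and Todorcevic \cite{AT}, and in particular on the gap formed by chains in the $n$-adic tree (see \cite[Section 2]{Av}).

\begin{proof}[Proof of Theorem~\ref{thm:counter}\textup{(a)}]
We regard $\KT$ as a subset of $L$. Fix $k\in\mathbb N$, let $m=2^k$, and put
$$
\sigma_t=\frac1{m+1}\Bigl(\sum_{u\in\{0,1\}^k}\delta_{tu}-\delta_t\Bigr)\quad(t\in D),\qquad \sigma_\infty=\frac{m-1}{m+1}\,\delta_\infty .
$$
Each $\sigma_t$ has norm one. We first check that
\begin{equation}\label{eq:conv}
\lim_{|t|\to\infty}\sigma_t(h)=\sigma_\infty(h)\qquad\bigl(h\in C(\KT)\bigr).
\end{equation}
This is clear for constant $h$ and for the indicators of points of $D$. It also holds for $h=\one_{B_0(x)}$. Indeed, if $t\in B_0(x)$, then exactly one of the points $tu$ lies in $B_0(x)$, and otherwise none does. So $\sigma_t(B_0(x))=0=\sigma_\infty(B_0(x))$. Distinct sets $B_0(x)$ meet in finite subsets of $D$. Hence the functions just considered span a self-adjoint unital algebra, which separates points, and \eqref{eq:conv} follows from the Stone--Weierstrass theorem.

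The space $\KT$ contains non-trivial convergent sequences. So we can choose distinct points $p$ and $p_t$ $(t\in D)$ in $\KT$ with $p_t\to p$ as $|t|\to\infty$. Take $\varphi\in C_0(L)$ with $0\leq\varphi\leq1$ and $\varphi=1$ on an open set $O\supset\KT$. The points $p_t$ form a countable discrete subspace of a regular space, so they have pairwise disjoint open neighbourhoods $O_t\subset O\setminus\{p\}$. Choose $\varphi_t\in C_0(L)$ supported in $O_t$ with $0\leq\varphi_t\leq1=\varphi_t(p_t)$, and define
$$
Th=\sigma_\infty(h)\,\varphi+\sum_{t\in D}\bigl(\sigma_t(h)-\sigma_\infty(h)\bigr)\varphi_t\qquad\bigl(h\in C_0(L)\bigr).
$$
By \eqref{eq:conv}, the series converges uniformly and $T$ factors through $c_0$. For $s\in O_t$, the measure $T^*\delta_s$ is a convex combination of $\sigma_t$ and $\sigma_\infty$, and $T^*\delta_{p_t}=\sigma_t$. At all other points $T^*\delta_s=\varphi(s)\sigma_\infty$. Hence
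$$
\nu(T)=\|T\|=1,\qquad(\varphi,\delta_p)\in\Pi(C_0(L)),\qquad\delta_p(T\varphi)=\frac{m-1}{m+1}.
$$
The last number tends to $1$ as $k\to\infty$. It is therefore enough to prove that every $S$ which satisfies the hypothesis of Lemma~\ref{lem:usc} at $p$ has $\|S-T\|\geq1$.

Suppose instead that $r=(1-\|S-T\|)/m$ is positive. Since $\|S^*\delta_{p_t}-\sigma_t\|\leq\|S-T\|$, the measure $|S^*\delta_{p_t}|$ gives mass at least $mr$ to the support of $\sigma_t$. That support is the union of the $m$ sets $\{t,tu\}$. So for each $t\in D$ we can choose $u(t)\in\{0,1\}^k$ with
$$
|S^*\delta_{p_t}|\bigl(\{t,\,tu(t)\}\bigr)\geq r .
$$
Start from any $t_0\in D$, put $t_{j+1}=t_ju(t_j)$, and let $x\in\{0,1\}^{\mathbb N}$ be the sequence which extends every $t_j$. For each $n$ we have $|S^*\delta_{p_{t_j}}|(B_n(x))\geq r$ as soon as $|t_j|\geq n$. The set $B_n(x)$ is closed in $L$ and $p_{t_j}\to p$, so Lemma~\ref{lem:usc} gives $|S^*\delta_p|(B_n(x))\geq r$. Letting $n\to\infty$, we obtain
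$$
|S^*\delta_p|(\{x\})\geq r .
$$
The $2^N$ starting points $t_0$ of length $N$ lead to $2^N$ different points $x$. Thus $\|S\|\geq2^Nr$ for every $N$, which is impossible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Let $\mathfrak c$ be the cardinality of the continuum. The indicators of the sets $\{t\}$ and $B_0(x)$ embed $\KT$ in $\{0,1\}^{\mathfrak c}$, which settles the case of the cubes. The space $AP(\mathbb R)$ is isometric to $C(b\mathbb R)$, where the Bohr compactification $b\mathbb R$ is the dual of the discrete group $\mathbb R$. That group is a direct sum of $\mathfrak c$ copies of $\mathbb Q$. So $b\mathbb R$ is a product of $\mathfrak c$ non-trivial compact groups, and it contains a copy of $\{0,1\}^{\mathfrak c}$.
\end{proof}

\begin{remark}
The Cantor tree is locally metrizable. By Theorem~\ref{thm:main}(c), the hyperplane $\{h\in C(\KT)\colon h(\infty)=0\}$ has the BPBp-nu, although $C(\KT)$ does not.
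\end{remark}

\subsection{Operators which factor through a Hilbert space}

The second example has the same pattern of $m$ positive masses and one negative mass, but the masses are now spread over sets in a product probability space. The choice of a branch is replaced by the choice of a free set for a set mapping. Arguments of this kind are familiar from the study of extension operators; compare \cite{AM}.

\begin{proof}[Proof of Theorem~\ref{thm:counter}\textup{(b)}]
Fix an uncountable set $\Gamma$. For $m\geq3$, let $H_m=\{1,\dots,m^2\}^\Gamma$, and let $\lambda$ be the Radon product of the uniform probabilities on the factors. The clopen sets $A(\gamma,j)=\{x\in H_m\colon x(\gamma)=j\}$ have measure $1/m^2$.

Consider any tuple $z=((\gamma_i,j_i))_{i=1}^m$ in which $\gamma_1,\dots,\gamma_m$ are distinct, and write $A_i=A(\gamma_i,j_i)$. The sets
$$
E_0=\bigcap_{i=1}^mA_i,\qquad E_i=A_i\setminus\bigcup_{l\neq i}A_l\quad(1\leq i\leq m)
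$$
are pairwise disjoint and have positive measure. Put
$$
w_z=\frac{m+1}{m^2}\sum_{i=1}^m\frac{\one_{E_i}}{\lambda(E_i)}-\frac1m\,\frac{\one_{E_0}}{\lambda(E_0)} .
$$
This function vanishes outside $A_1\cup\dots\cup A_m$, and
$$
\|w_z\|_1=\frac{m+2}m,\qquad \int w_z\dd\lambda=1,\qquad \int_{A_i}w_z\dd\lambda=\frac1{m^2}=\lambda(A_i).
$$
As $w_z$ is a function of $\one_{A_1},\dots,\one_{A_m}$, its conditional expectation given the coordinate $\gamma_i$ is constant on $A_i$ and on its complement. By the last two equalities, both constants are $1$. Since the coordinates are independent, we obtain the following fact.
\begin{itemize}
\item[$(*)$] If a finite set $\Lambda\subset\Gamma$ contains at most one of $\gamma_1,\dots,\gamma_m$, then $\int hw_z\dd\lambda=\int h\dd\lambda$ for every $h$ which depends only on the coordinates in $\Lambda$.
\end{itemize}

Let $p_m\in L_2(\lambda)$ be the constant function $1$. Let $W_m$ be the weak closure in $L_2(\lambda)$ of the set formed by $p_m$ and all the functions $w_z$, endowed with the weak topology. The functions $w_z$ all have the same $L_2$ norm, so $W_m$ is compact. Every $w\in W_m$ satisfies $\|w\|_1\leq(m+2)/m$.

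Let $K$ be the one-point compactification of the topological sum of all the spaces $H_m$ and $W_m$ with $m\geq3$. Fix $m$, write $p=p_m$, and define $T\in\mathcal L(C(K))$ by
$$
Th(w)=\frac m{m+2}\int_{H_m}hw\dd\lambda\quad(w\in W_m),\qquad Th=0\ \text{ on }K\setminus W_m .
$$
Then $T$ factors through $L_2(\lambda)$, and
$$
\nu(T)=\|T\|=1,\qquad(\one_K,\delta_p)\in\Pi(C(K)),\qquad\delta_p(T\one_K)=\frac m{m+2}.
$$
Since $m$ is arbitrary, it is enough to prove that every $S$ which satisfies the hypothesis of Lemma~\ref{lem:usc} at $p$ has $\|S-T\|\geq1-2/m$. This is clear if $\|S\|\geq2$, so assume that $\|S\|<2$.

For each $\gamma\in\Gamma$, the $m^2$ sets $A(\gamma,j)$ are disjoint. Hence one of them, say $C_\gamma=A(\gamma,j(\gamma))$, satisfies $|S^*\delta_p|(C_\gamma)<2/m^2$. By Lemma~\ref{lem:usc}, there is a neighbourhood $O_\gamma$ of $p$ in $W_m$ such that
\begin{equation}\label{eq:small}
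|S^*\delta_w|(C_\gamma)<\frac2{m^2}\qquad(w\in O_\gamma).
\end{equation}
The functions which depend on finitely many coordinates are dense in $L_2(\lambda)$, so they determine the weak topology of the bounded set $W_m$. Thus there is a finite set $\Lambda(\gamma)\subset\Gamma$ with the following property: if $w\in W_m$ and $\int hw\dd\lambda=\int h\dd\lambda$ for all $h$ which depend only on the coordinates in $\Lambda(\gamma)$, then $w\in O_\gamma$.

There are distinct $\gamma_1,\dots,\gamma_m\in\Gamma$ such that $\gamma_l\notin\Lambda(\gamma_i)$ whenever $l\neq i$. Indeed, as $\Gamma$ is uncountable, there is $N$ such that $\Lambda(\gamma)$ has at most $N$ elements for infinitely many $\gamma$. Take $M>m^2(N+1)$ such indices, and choose $\gamma_1,\dots,\gamma_m$ among them independently and uniformly at random. The probability that $\gamma_l\in\Lambda(\gamma_i)\cup\{\gamma_i\}$ for some $l\neq i$ is at most $m^2(N+1)/M<1$.

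Let $z=((\gamma_i,j(\gamma_i)))_{i=1}^m$. By $(*)$, the point $w=w_z$ belongs to $O_{\gamma_i}$ for every $i$. The measure $T^*\delta_w$ has norm one and is concentrated on $C=C_{\gamma_1}\cup\dots\cup C_{\gamma_m}$, whereas $|S^*\delta_w|(C)<2/m$ by \eqref{eq:small}. Consequently,
\begin{equation*}
\|S-T\|\geq|T^*\delta_w|(C)-|S^*\delta_w|(C)>1-\frac2m .\qedhere
\end{equation*}
\end{proof}

\end{document}
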